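\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Nin}{\widetilde N_{in}}
\newcommand{\Nout}{\widetilde N_{out}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\begin{document}
\title{Diagonalization of the truncated Bogoliubov Hamiltonian beyond the roton instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note determines the low-lying eigenvalues of the truncated Bogoliubov Hamiltonian $H_c$ in the thermodynamic limit, with error $O(V^{-1/2})$, for radial repulsive potentials whose Fourier transform may change sign. The result holds at all densities $\rho$ outside a discrete set, also where the frequencies of Bogoliubov and Ferrari are imaginary: $H_c$ has no roton instability. If the transform has a non-degenerate negative minimum on a single sphere, then at high density half of the bosons move to that sphere, and the spectral gap is $\exp[-(\kappa+o(1))\rho]$ with an explicit $\kappa$. Competing minima can produce first-order transitions.
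\end{abstract}

Consider $N$ spinless bosons in a periodic cube of volume $V=L^3$, with Bogoliubov's truncated Hamiltonian~\cite{Bogo} $H_c=v(0)N^2/(2V)+H$, where
\begin{equation}\label{H}
H=\sum_{\kk\ne0}\Big[T(k)+\frac{\Nin}{V}v(k)\Big]b_\kk^\dagger b_\kk
+\frac1{2V}\sum_{\kk\ne0}v(k)\big[b_\kk^\dagger b_{-\kk}^\dagger b_0^2+\mathrm{h.c.}\big].
\end{equation}
Here $\Nin=b_0^\dagger b_0$, $\Nout=\sum_{\kk\neq0}b_\kk^\dagger b_\kk$, $k=|\kk|$, units are such that $T(k)=k^2$, and $v(k)=\int e^{-i\kk\cdot\mathbf x}u(\mathbf x)\,d\mathbf x$. The potential $u\ge0$ is radial and not zero, and we assume
\[
\int(1+|\mathbf x|^2)\,u\,d\mathbf x<\infty,\qquad |v(k)|\le C(1+k)^{-\sigma}\quad\text{for some }\sigma>3/2 .
\]
Thus $v\in C^2$ and $v(0)>0$, but $v$ may be negative elsewhere. The thermodynamic limit (TL) is $L\to\infty$ with $N/V\to\rho>0$. Constants $c,C>0$ do not depend on $L$, which is taken large.

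Ferrari~\cite{F1,F2} treated each pair $p=\{\kk,-\kk\}$ separately. He obtained the excitation energies $\sum_p\epsilon(k)(|\eta_p|+2S_p)$, with $\epsilon^2=T(T+2\rho v)$, where $\eta_p$ counts quasiphonons and $S_p$ counts pairs of zero momentum. Two problems remain. First, the pairs share one condensate and are not independent. Ettouhami~\cite{Ett} pointed this out and found a gap variationally, as Girardeau and Arnowitt~\cite{GA} had in a related pair theory. Second, $v$ changes sign for many repulsive potentials, soft spheres among them. Above a finite density $\epsilon(k)$ is then imaginary for some $k$ (the roton instability), and the solutions of~\cite{F1} are not normalizable.

The rigorous work on $H_c$ in~\cite{BZ,ZB,AB} assumes $v\ge0$ and gives thermodynamic potentials, hence energies up to $o(V)$. Individual levels of the untruncated Hamiltonian are derived in~\cite{Sei,DN,LNSS}, in mean-field limits and around a stable condensate. From those papers we take the strategy of bounding the number of excitations before applying the min-max principle. Here both problems are solved at fixed potential and density. The results are stated as (A)--(D) at the end.

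\bigskip
As in the approximating Hamiltonian of~\cite{BZ}, we first freeze the condensate density at a value $r\ge0$ and introduce a chemical potential $-\nu$. On the domain
\begin{equation}\label{dom}
\nu>\nu_c(r):=\max\big\{0,\ \max_k[-T-2rv]\big\}
\end{equation}
define
\[
\xi=T+\nu,\quad E=\sqrt{\xi(\xi+2rv)},\quad s=\frac{\xi}{E},\quad
f=\frac{1+s}{2\sqrt s},\quad g=\frac{1-s}{2\sqrt s}.
\]
Then $f^2-g^2=1$, $E(f^2+g^2)=\xi+rv$ and $2Efg=rv$. Moreover $v(1-s)\ge0$, and
\begin{equation}\label{elem}
|1-s|\le\frac{r|v|}{\min\{\xi,\xi+2rv\}},\qquad Eg^2=\frac{(E-\xi)^2}{4\xi}\le\frac{r^2v^2}{\xi}.
\end{equation}
Write $\int_k$ for $(2\pi)^{-3}\int d\kk$, and put
\begin{gather*}
F=-\int_kEg^2=\frac12\int_k(E-\xi-rv),\qquad M_j=\int_k\frac{v^2\xi^j}{2E^3}\quad(j=0,1,2),\\
n=F_\nu=\int_kg^2,\qquad W=-F_r=\frac12\int_kv(1-s).
\end{gather*}
The integrands are $O(v^2)$, locally uniformly in $(r,\nu)$, and $F$ is real analytic. Differentiation gives $F_{\nu\nu}=-r^2M_0$, $F_{r\nu}=rM_1$ and $F_{rr}=-M_2$.

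\emph{For every $r>0$ the equation $W=\nu$ has exactly one solution $\nu(r)>\nu_c(r)$.} Indeed, $W-\nu$ is strictly decreasing in $\nu$ and is negative for large $\nu$. If $\nu_c(r)=0$, it is positive for small $\nu$. If $\nu_c(r)>0$, then $T+2rv$ attains its minimum on a sphere of radius $k_r>0$, on which $v<0$. Near that sphere $\xi+2rv\le\nu-\nu_c+C(k-k_r)^2$, so
\[
W\ge c\int_{-c}^{c}\frac{dt}{\sqrt{\nu-\nu_c+t^2}}-C\longrightarrow\infty\qquad(\nu\downarrow\nu_c).
\]
This divergence is the mechanism of Brazovskii and Dyugaev~\cite{Bra,Dyu} for modes that soften on a sphere, and it is the reason for assuming radial symmetry. The function $\nu(r)$ is analytic, with $\nu'=M_2/(1+rM_1)>0$. By \eqref{elem}, along this curve
\begin{equation}\label{curve}
\nu(\nu-\nu_c)\le\frac r2\int_kv^2,\qquad |F|\le r^2\int_k\frac{v^2}{\xi}\le r^2\int_k\frac{v^2}{T}.
\end{equation}

Let $\Phi(r,\nu)=F-\nu(\rho-r)$, and define along the curve
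\begin{equation}\label{ER}
\cE(r)=\Phi(r,\nu(r)),\qquad R(r)=r+n,\qquad\theta=1+rM_1-r\sqrt{M_0M_2}\le1 .
\end{equation}
Then
\[
\cE'=(R-\rho)\,\nu',\qquad R'=\frac{(1+rM_1)^2-r^2M_0M_2}{1+rM_1},
\]
so $\theta$ has the sign of $R'$. We have $\cE(0+)=0$ by \eqref{curve}, $\cE<0$ on $(0,\rho]$, and $\cE'>0$ on $[\rho,\infty)$. The analytic function $\cE$ therefore has finitely many global minimizers $0<r_1<\dots<r_m<\rho$, which we call \emph{phases}. Each has $R=\rho$ and $\theta\ge0$. Call $\rho$ \emph{critical} if $\theta=0$ in some phase, and \emph{regular} if it is not critical and $m=1$.

\emph{The densities that are not regular have no accumulation point in $(0,\infty)$.} Since $\rho$ enters $\cE$ only through $-\rho\nu(r)$, and $\nu$ increases, no phase at a higher density lies below a phase at a lower one. As $\rho$ runs over a compact interval, the phases thus stay in a compact interval. There $R'$ has finitely many zeros, because $R$ is analytic and $R>r$ is not constant. A critical density is the value of $R$ at such a zero. If $m>1$, Rolle's theorem gives a zero in $(r_1,r_m)$, and these intervals are disjoint for different $\rho$. This proves the claim.

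\bigskip
Fix a non-critical $\rho$, and choose $r_0\in(0,r_1)$ with $\cE(r_0)-r_0\nu(r_0)>\cE(r_1)$. We pass to finite volume, keeping the same symbols: $\int_k$ now means $V^{-1}\sum_{\kk\ne0}$, and $N/V$ replaces $\rho$ in $\Phi$. The sums converge to the integrals with all derivatives, locally uniformly on \eqref{dom}. Hence the curve $\nu(r)$ persists on $[r_0,\rho+1]$, and $\cE$ has non-degenerate local minima, again called $r_i$, that converge to the phases. At these points
\begin{equation}\label{sc}
W=\nu,\qquad r_i+n=N/V,\qquad\theta\ge c .
\end{equation}
Put $\cE_i=\cE(r_i)$, $\cE_*=\min_i\cE_i$ and $\bar\nu(r)=\nu(\max\{r,r_0\})$. As $\nu_c$ is non-decreasing, the curve $(r,\bar\nu(r))$, $0\le r\le\rho+1$, stays in a fixed compact part of \eqref{dom}. As $F$ decreases with $r$, we have $\Phi(r,\bar\nu(r))\ge\cE(r_0)-r_0\nu(r_0)$ for $r\le r_0$. Therefore
\begin{equation}\label{coer}
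\Phi(r,\bar\nu(r))\ge\cE_*+c\min_i(r-r_i)^2\qquad(0\le r\le\rho+1).
\end{equation}
Along this curve $c\le E/(1+T)\le C$, $f\le C$ and $|g|\le C|v|$. The Lipschitz constants in $r$ are at most $C$ for $\bar\nu$, $C|v|$ for $f$ and $g$, and $Cv^2$ for $Eg^2$.

Following~\cite{LNSS}, identify the $N$-particle space with the subspace $\cH=\{\Nout\le N\}$ of the Fock space $\cF$ of the modes $\kk\ne0$. On all of $\cF$ set $\Nin=N-\Nout$, $\tilde r=\Nin/V$, and
\[
K=\sum_\kk Tb_\kk^\dagger b_\kk,\qquad P=\frac12\sum_\kk v\,b_\kk b_{-\kk},\qquad
\widetilde W=-\sum_\kk v\,b_\kk^\dagger b_\kk-P-P^\dagger .
\]
The pair term of \eqref{H} becomes $H_{pair}=V^{-1}P^\dagger[\Nin(\Nin-1)]^{1/2}+\mathrm{h.c.}$

The basic estimate comes from writing $H$ as a sum of squares whose coefficients depend on the operator $\Nin$. For an integer $\ell\ge-1$, let the bracket $[\ell]$ denote evaluation at $r=\sqrt{\ell(\ell+1)}/V$, $\nu=\bar\nu(r)$. Define
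\[
\beta_\kk=f[\Nin]\,b_\kk+g[\Nin]\,b_{-\kk}^\dagger .
\]
Since $g[-1]=0$, these operators leave $\cH$ invariant. Using $2Efg=rv$, we obtain on $\cH$ the identity
\begin{align*}
\sum_\kk\beta_\kk^\dagger E[\Nin]\beta_\kk=H_{pair}&+\sum_\kk(Ef^2)[\Nin+1]\,b_\kk^\dagger b_\kk\\
&+\sum_\kk(Eg^2)[\Nin-1]\,b_{-\kk}b_{-\kk}^\dagger .
\end{align*}
By the Lipschitz bounds, the total coefficient of $b_\kk^\dagger b_\kk$ is $T+\bar\nu(\tilde r)+\tilde rv+O(1/V)$, uniformly in $\kk$. The term left by normal ordering is $-VF(\tilde r,\bar\nu(\tilde r))+O(1)$. Since $\Nout=N-V\tilde r\le N$, it follows that
\begin{equation}\label{sos}
\Big\|H-\sum_\kk\beta_\kk^\dagger E[\Nin]\beta_\kk-V\Phi(\tilde r,\bar\nu(\tilde r))\Big\|\le C .
\end{equation}
Let $X_i=\sqrt V(r_i-\tilde r)$ and $\bar X=\min_i|X_i|$. By \eqref{coer}, for a large constant $C_0$,
\begin{equation}\label{A}
A:=H-V\cE_*+C_0\ge1+c\bar X^2+c\sum_\kk\beta_\kk^\dagger\beta_\kk .
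\end{equation}

\bigskip
Next we attach a system of oscillators to each phase, omitting the index $i$ where possible. With $f,g$ evaluated at $(r_i,\nu(r_i))$, the bosons $\alpha_\kk=fb_\kk+gb_{-\kk}^\dagger$ have a vacuum in $\cF$, because $\sum g^2<\infty$. Put\footnote{At fixed $L$, $K$ and $H_0$ have the same domain: they differ by an operator bounded relative to $\Nout$, or equivalently to $\cN$.}
\[
\cN=\sum_\kk\alpha_\kk^\dagger\alpha_\kk,\qquad
H_0=\sum_\kk E\alpha_\kk^\dagger\alpha_\kk=K+\nu\Nout-r\widetilde W-VF .
\]
For each pair $p$ choose a representative $\kk$, and let
\[
\eta_p=\alpha_\kk^\dagger\alpha_\kk-\alpha_{-\kk}^\dagger\alpha_{-\kk}=b_\kk^\dagger b_\kk-b_{-\kk}^\dagger b_{-\kk},\qquad
S_p=\min\{\alpha_\kk^\dagger\alpha_\kk,\alpha_{-\kk}^\dagger\alpha_{-\kk}\}.
\]
Let $d_p$ be the canonical boson that lowers $S_p$ at fixed $\eta_p$, so that $d_p^\dagger d_p=S_p$. This is a Holstein--Primakoff representation~\cite{HP}:
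\[
\alpha_\kk\alpha_{-\kk}=\sqrt{1+S_p+|\eta_p|}\;d_p,\qquad H_0=\sum_pE\,(|\eta_p|+2S_p).
\]
For a real function $a$ with $|a|\le C|v|$, put $q(a)=V^{-1/2}\sum_pa\,(d_p+d_p^\dagger)$. If $h$ is bounded, then
\begin{gather}
\sum_\kk h\,\alpha_\kk^\dagger\alpha_\kk+\sum_pa\,(\alpha_\kk\alpha_{-\kk}+\mathrm{h.c.})=\sqrt V\,q(a)+Z,\nonumber\\
\|q(a)\varphi\|\le C\|(\cN+1)^{1/2}\varphi\|,\qquad\|Z\varphi\|\le C\|(\cN+1)\varphi\| .\label{Z}
\end{gather}
The first bound is the usual one for field operators. For the second, note that the matrix element of $\alpha_\kk\alpha_{-\kk}-d_p$ from $S_p+1$ to $S_p$ lies between $0$ and $S_p+|\eta_p|$. The block of $Z$ joining $\cN=j$ to $\cN=j+2$ thus has absolute row and column sums at most $C(j+2)$, and Schur's test applies. The same argument, with $b$ in place of $\alpha$, shows that $P$ and $P^\dagger$ have norm at most $CV$ on $\cH$.

Insert $b_\kk=f\alpha_\kk-g\alpha_{-\kk}^\dagger$ and use \eqref{sc}. With $a=rv/E$, $a'=v\xi/E$, and $Z$ denoting various operators that obey \eqref{Z}, we find
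\begin{equation}\label{XY}
\begin{aligned}
X&=V^{-1/2}(\Nout-Vn)=-q(a)+V^{-1/2}Z,\\
Y&:=V^{-1/2}(\widetilde W-V\nu)=-q(a')+V^{-1/2}Z,\\
\frac{P+P^\dagger}{2V}&=-\frac r4\int_k\frac{v^2}E+V^{-1/2}Z .
\end{aligned}
\end{equation}
Replacing the square root in $H_{pair}$ by $\Nin-\frac12$ turns $H$ into the following operator on $\cF$:
\begin{align}
H'&=K-\tfrac12(\tilde r\widetilde W+\widetilde W\tilde r)+\frac{P+P^\dagger}{2V}\nonumber\\
&=V\cE_i+H_0+\tfrac12(XY+YX)+\frac{P+P^\dagger}{2V}.\label{H'}
\end{align}
The second line follows exactly from $\tilde r=r-X/\sqrt V$ and $\widetilde W=V\nu+\sqrt VY$. Its leading part is a Hamiltonian of random-phase type (compare~\cite{And}),
\[
H^{osc}_i=V\cE_i-\frac r4\int_k\frac{v^2}E+H_0+q(a)q(a'),
\]
and \eqref{Z}, \eqref{XY} give
\begin{equation}\label{cubic}
|\langle(H'-H_i^{osc})\chi,\varphi\rangle|\le CV^{-1/2}\|(\cN+1)\chi\|\,\|(\cN+1)\varphi\| .
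\end{equation}

The oscillators are stable because $\theta>0$. To see this, write $q(a)q(a')=q(a_+)^2-q(a_-)^2$, where $2a_\pm=ta\pm a'/t$ and $t^4=M_2/(r^2M_0)$. For $d_-=V^{-1/2}\sum_pa_-d_p$ we have $\|q(a_-)\varphi\|\le2\|d_-\varphi\|+C\|\varphi\|$, and by Cauchy--Schwarz
\[
4d_-^\dagger d_-\le\Big(\frac2V\sum_p\frac{a_-^2}E\Big)H_0=(1-\theta)H_0 .
\]
Hence $H_0+q(a)q(a')\ge\frac\theta2H_0-C$. This defines $H_i^{osc}$ as a closed form, and after enlarging $C_0$,
\[
B_i:=H_i^{osc}-V\cE_*+C_0\ge1+c\cN .
\]
We shall use three times the standard localization identity
\begin{equation}\label{IMS}
\langle h\varphi,Gh\varphi\rangle=\mathrm{Re}\langle h^2\varphi,G\varphi\rangle+\tfrac12\langle\varphi,[h,[G,h]]\varphi\rangle .
\end{equation}
Take $G=B_i$ and $h=\min\{\cN+1,j\}^{1/2}$. The double commutator is bounded uniformly in $j$ and $L$, since $q(a)q(a')$ is $O(\cN+1)$ and changes $\cN$ by at most $4$. Thus $c\|h^2\varphi\|^2\le\|h^2\varphi\|\|B_i\varphi\|+C\|\varphi\|^2$, and $j\to\infty$ gives
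\begin{equation}\label{NB}
\|(\cN_i+1)\varphi\|\le C\|B_i\varphi\| .
\end{equation}

In $H_i^{osc}$ the $\eta_p$ appear only in $\sum_pE|\eta_p|$. The $d_p$ are oscillators of frequency $2E$, coupled through their positions. Their squared normal frequencies $\Omega_j^2$ are the eigenvalues of the operator
\begin{equation}\label{M}
\mathbb M=2E\Big[1+\frac rV\big(|z\rangle\langle\xi z|+|\xi z\rangle\langle z|\big)\Big]2E,\qquad z=vE^{-3/2},
\end{equation}
on the space $\ell^2$ of the pairs. The lowest eigenvalue of the square bracket is $\theta$, so $\Omega_j\ge2\sqrt\theta\min E$. The determinant of $(\mathbb M-\omega^2)(4E^2-\omega^2)^{-1}$ is
\[
D(\omega)=[1+rM_1(\omega)]^2-r^2M_0(\omega)M_2(\omega),\qquad M_j(\omega)=\int_k\frac{2v^2\xi^j}{E(4E^2-\omega^2)} .
\]
Each $\Omega_j$ is therefore a zero of $D$ or one of the values $2E(k)$. Because $\int_0^\infty\ln\frac{t^2+x^2}{t^2+y^2}\,dt=\pi(x-y)$, the zero-point shift $\frac12\mathrm{tr}(\sqrt{\mathbb M}-2E)$ is an integral of $\ln D$. The eigenvalues of $H_i^{osc}$ are thus\footnote{These are finite-dimensional computations if $a$ and $a'$ are cut off at large $k$. When the cutoff is removed, $H_i^{osc}$ converges in the norm resolvent sense by \eqref{NB}, and $\mathbb M^{-1}$ converges in norm. The integral converges by dominated convergence, since $D(it)\ge c$ and $|D(it)-1|\le C/(1+t^2)$.}
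\begin{equation}\label{levels}
V\cE_i-\frac r4\int_k\frac{v^2}E+\frac1{2\pi}\int_0^\infty\ln D(it)\,dt+\sum_pE(k)|\eta_p|+\sum_j\Omega_jS_j ,
\end{equation}
with integers $\eta_p$ and $S_j\ge0$, finitely many of them non-zero.

\bigskip
We now compare $H$ with the $H_i^{osc}$. Let $\Pi_i$ project, in $\cF$, on the values $0\le\Nin\le N$ for which $r_i$ is the phase nearest to $\tilde r$, ties going to the lower index. Let $\Pi_\partial$ project on those of these values that lie within distance $2$ of a value assigned to another phase. For $\chi\in\cH$ the Lipschitz bounds give $\sum_\kk\|(\alpha_\kk-\beta_\kk)\chi\|^2\le C\langle\chi,(X_i^2+1)\chi\rangle$. By \eqref{A},
\begin{equation}\label{NA}
\langle\chi,(\cN_i+1)\chi\rangle\le C\langle\chi,A\chi\rangle\qquad\text{if }\chi=\Pi_i\chi .
\end{equation}

Let $\psi$ be in the domain of $H$, and apply \eqref{IMS} with $G=A$ and $h$ a function of $\Nin$. Only $H_{pair}$ contributes to the double commutator; it has norm at most $CV$ and changes $\Nin$ by $2$. For $h=\bar X$, whose steps are $O(V^{-1/2})$, we get $c\|\bar X^2\psi\|^2\le\|\bar X^2\psi\|\|A\psi\|+C\|\psi\|^2$. As $\bar X^2\ge cV$ on the range of $\Pi_\partial$,
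\begin{equation}\label{X2}
\|\bar X^2\psi\|+V\|\Pi_\partial\psi\|\le C\|A\psi\| .
\end{equation}
The function $h=X_i\Pi_i$ has additional steps of size $O(\sqrt V)$ inside $\Pi_\partial$, which contribute at most $CV^2\|\Pi_\partial\psi\|^2$. So $\langle h\psi,Ah\psi\rangle\le C\|A\psi\|^2$, and \eqref{NA} yields $\|(\cN+1)^{1/2}X\Pi_i\psi\|\le C\|A\psi\|$.

For $\chi\in\cH$, the vector $(\cN+1)\chi$ has $\Nout\le N+2$. Also $\cN\le C(\Nout+V)$ as forms. The Cauchy--Schwarz inequality for the form $\cN+1$ therefore gives
\[
\|(\cN+1)\chi\|^2\le\|(\cN+1)^{1/2}\chi\|\cdot C\sqrt V\,\|(\cN+1)\chi\| .
\]
With \eqref{XY}, this implies $\|Y\chi\|\le C\|(\cN+1)^{1/2}\chi\|$ on $\cH$. Consequently
\begin{equation}\label{YX}
\|YX\Pi_i\psi\|\le C\|A\psi\| .
\end{equation}

Consider the vector $\zeta=\Pi_iH\psi-H'\Pi_i\psi=[\Pi_i,H]\psi-(H'-H)\Pi_i\psi$. The commutator term lies in the range of $\Pi_\partial$ and has norm at most $CV\|\Pi_\partial\psi\|$. On $\cH$,
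\[
H'-H=V^{-1}\big[P^\dagger\delta(\Nin)+P\,\delta(\Nin+2)\big],\qquad\delta(\ell)=\ell-\tfrac12-\sqrt{\ell(\ell-1)} .
\]
Both $\delta$ factors are bounded in modulus by $C/(1+\Nin)\le C(1+\bar X^2)/V$. By \eqref{X2},
\begin{equation}\label{zeta}
|\langle\zeta,\varphi\rangle|\le C\|A\psi\|\big(\|\Pi_\partial\varphi\|+V^{-1}\|\varphi\|\big).
\end{equation}
Since $[X,Y]=2(P-P^\dagger)/V$, equation \eqref{H'} gives
\[
(H_0+V\cE_i-V\cE_*+C_0)\Pi_i\psi=\Pi_iA\psi-\zeta-YX\Pi_i\psi-\frac{3P-P^\dagger}{2V}\Pi_i\psi .
\]
By \eqref{YX} and \eqref{zeta}, each term on the right has norm at most $C\|A\psi\|$. As $H_0$ commutes with $\cN$ and $H_0\ge c\cN$, we conclude that
\begin{equation}\label{N2}
\|(\cN_i+1)\Pi_i\psi\|\le C\|A\psi\| .
\end{equation}

Finally, $|X_i|\ge c\sqrt V$ on the ranges of $\Pi_\partial$ and $1-\Pi_i$. By \eqref{XY} and \eqref{NB}, every $\varphi$ in the domain of $B_i$ satisfies
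\begin{equation}\label{tail}
\|\Pi_\partial\varphi\|+\|(1-\Pi_i)\varphi\|\le CV^{-1/2}\|B_i\varphi\| .
\end{equation}
Combining \eqref{cubic}, \eqref{NB} and \eqref{zeta}--\eqref{tail},
\begin{align*}
|\langle\Pi_iA\psi,\varphi\rangle-\langle\Pi_i\psi,B_i\varphi\rangle|
&=|\langle\zeta,\varphi\rangle+\langle(H'-H_i^{osc})\Pi_i\psi,\varphi\rangle|\\
&\le CV^{-1/2}\|A\psi\|\,\|B_i\varphi\| .
\end{align*}
Let $B=\bigoplus_iB_i$, and let $J$ be the isometry $J\psi=(\Pi_1\psi,\dots,\Pi_m\psi)$. The last two displays say that $B^{-1}(1-JJ^\dagger)$ and $B^{-1}J-JA^{-1}$ have norm $O(V^{-1/2})$. Hence
\begin{equation}\label{res}
\|JA^{-1}J^\dagger-B^{-1}\|\le CV^{-1/2}.
\end{equation}

These operators are compact and commute with every $\eta_p$. Let $\lambda_j$ and $\lambda_j^{osc}$ be the ordered eigenvalues of $H$ and $\bigoplus_iH_i^{osc}$, either on the whole space or in any sector of fixed $\eta_p$. The min-max principle applied to \eqref{res} gives
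\begin{equation}\label{err}
|\lambda_j-\lambda_j^{osc}|\le C(1+\Lambda)^2V^{-1/2}
\end{equation}
whenever one of the two is at most $V\cE_*+\Lambda$, with $0\le\Lambda\le c\sqrt V$. At a regular density, the ground state is therefore unique for large $L$. By \eqref{NA} it has $\langle\cN\rangle\le C$, so by \eqref{Z} its condensate density tends to $r_1$ and the remaining bosons have momentum density $g^2$.\footnote{At a critical density the ground-state energy is still $V\cE_*+O(1)$, with $\cE_*$ the minimum of the finite-volume $\cE$ on $[r_0,\rho+1]$. The lower bound is \eqref{sos}. For the upper bound, let $\varphi_0$ be the $\alpha$-vacuum of the minimizer and $\Pi$ the projector on $\cH$. Then $\|\Pi\varphi_0\|\to1$, and $\langle\Pi\varphi_0,(H-V\cE_*)\Pi\varphi_0\rangle=\langle(H'-V\cE_*)\varphi_0,\Pi\varphi_0\rangle+O(1)=O(1)$, by \eqref{XY} and \eqref{H'}.}

\bigskip
We return to infinite volume and write $\Delta=\min_kE(k)$. To describe high densities, suppose that $\min v=-v_*<0$ is attained only at $k=k_*$, and that $v_*'':=v''(k_*)>0$. Let $r\to\infty$ along the curve $\nu(r)$; constants no longer depend on $\rho$. Then $k_r\to k_*$ and $\nu_c=2rv_*+O(1)$. By \eqref{curve}, $\tau:=\nu-\nu_c=O(1)$, so that $\nu=2rv_*+O(1)$ and $1/s\le C$.

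Fix a thin shell $U=\{|k-k_*|\le\varepsilon\}$. Outside $U$ we have $\xi+2rv\ge cr$, hence $|1-s|\le C|v|$ by \eqref{elem}. This region contributes $O(1)$ to $W$ and to $n$. Put $I=\int_{k\in U}s$, and let $\simeq$ mean that the ratio tends to $1$ as $r\to\infty$ and then $\varepsilon\to0$. We obtain
\[
\nu=W\simeq\tfrac12v_*I,\qquad n=\tfrac14I+O(1).
\]
Therefore $I\simeq4r$, $n/r\to1$ and $R(r)/r\to2$. Inside $U$, Taylor's formula gives $\xi+2rv\simeq\tau+rv_*''(k-k_r)^2$ uniformly, so
\[
I\simeq\frac{k_*^2}{2\pi^2}\int_{-\varepsilon}^{\varepsilon}\frac{\sqrt{2v_*}\;dt}{\sqrt{\tau/r+v_*''t^2}}\simeq\frac1\kappa\ln\frac r\tau,
\qquad\kappa:=\frac{\pi^2}{k_*^2}\sqrt{\frac{2v_*''}{v_*}} .
\]
Since $\nu\tau\le\Delta^2\le(\nu+k_r^2)\tau$, it follows that $\ln\Delta=-(2\kappa+o(1))r$.

It remains to check $\theta$. We have $M_1\ge\nu M_0$ and $\sqrt{M_0M_2}\ge M_1$. Also, $M_2/M_0-(M_1/M_0)^2$ is the variance of $T$ for the weight $v^2/E^3$. Hence
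\[
1-\theta=r\,\frac{M_0M_2-M_1^2}{\sqrt{M_0M_2}+M_1}\le\frac r{2\nu}\int_k\frac{v^2(T-k_r^2)^2}{2E^3}.
\]
Outside $U$, $E\ge c\xi$ and the integrand is at most $Cv^2/r$. Inside $U$, $E^2\ge cr^2[\tau/r+(k-k_r)^2]$ and the integral is at most $CI/r^3$. So $\theta\to1$, and $R'>0$ for large $r$. The phases tend to infinity with $\rho$, since they are non-decreasing and satisfy $R=\rho$. All large densities are thus regular, with $r_1/\rho\to\frac12$. As $2\sqrt\theta>1$, the lowest excitation in \eqref{levels} is one quasiphonon, and the gap tends to $\Delta$ in the TL. Moreover $F=O(r)$ by \eqref{curve}, so $\cE(r_1)\sim-v_*\rho^2/2$.

For soft spheres of radius $R_0$, $v(k)$ is proportional to $\phi(kR_0)$, where $\phi(t)=(\sin t-t\cos t)/t^3$ solves $\phi''+4\phi'/t+\phi=0$. Then $\phi^2+\phi'^2$ decreases, so the first minimum of $\phi$ is the only global one. It lies at the first positive zero $t_*\approx5.76$ of the spherical Bessel function $j_2$, and the equation gives $v_*''/v_*=R_0^2$.

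\bigskip
Densities with several phases do occur. Suppose that, for some $y_0>0$, the function $T+2y_0v$ attains a negative minimum at two different radii.\footnote{This is compatible with $u>0$. Take a smooth radial $v_1$ supported in $1<k<3$ with this property. Take a radial $w\not\equiv0$ whose Fourier transform is smooth, non-negative and supported in $k<1/2$. Add to the inverse transform of $v_1$ a large multiple of $(1+|\mathbf x|^2)^{-3}*w^2$. This function is at least $c(1+|\mathbf x|^2)^{-3}$, and its transform is non-negative and supported in $k\le1$.} Then the convex function $\nu_c$ is positive at $y_0$ and has a corner there. Replace $u$ by $\gamma u$, and put $\rho=x/\gamma$, $r=y/\gamma$. By \eqref{curve},
\[
\gamma\,\cE\longrightarrow-(x-y)\,\nu_c(y)\qquad(\gamma\to0),
\]
uniformly for bounded $x,y$, where $\nu_c$ refers to the original $u$.

Choose $x_1<y_0$ with $\nu_c(x_1)>0$, and let $x_2=5y_0$. The minimizers $y$ of the limit lie below $y_0$ for $x=x_1$. They lie above $y_0$ for $x=x_2$, because $\nu_c(2y_0)\ge2\nu_c(y_0)$. For no $x\in[x_1,x_2]$ is $y_0$ a minimizer: the corner excludes it if $x>y_0$, and the sign excludes it otherwise. By compactness, the same three facts hold for the phases when $\gamma$ is small. The sets of $x$ with a phase below $y_0$, and with a phase above $y_0$, are closed and non-empty and cover $[x_1,x_2]$. They must therefore intersect.

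\bigskip
The results can be summarized as follows.

\medskip\noindent
(A) At every non-critical density, the low-lying eigenvalues of $H_c-v(0)N^2/(2V)$ are the levels \eqref{levels}, collected over all phases, with the error \eqref{err}. This holds with multiplicities and in every sector of fixed $\eta_p$. The quasiphonon energy is
\[
E(k)=\sqrt{(T+\nu)(T+\nu+2rv)},
\]
where $r$ minimizes the function $\cE$ of \eqref{ER} and $\nu=\nu(r)>0$. The pair frequencies are given by \eqref{M}. The excitation energies of~\cite{F1} correspond to setting $\nu=0$, $r=\rho$ and dropping the rank-two term in \eqref{M}.

\medskip\noindent
(B) There is no roton instability, whatever the sign of $v$. All densities outside a discrete set are regular. At a regular density the ground state is unique, the condensate density is $r_1>0$, and the spectral gap in the TL is at least $\min\{1,2\sqrt\theta\}\,\Delta>0$.

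\medskip\noindent
(C) If $v$ has a negative global minimum, attained on a single sphere and with $v_*''>0$, then all large densities are regular. Taking the TL first and then $\rho\to\infty$, half of the bosons stay in the condensate and the other half concentrate on the sphere $k=k_*$. The ground-state energy density of $H$ is $-(1+o(1))v_*\rho^2/2$, and the spectral gap is
\[
\Delta=e^{-(\kappa+o(1))\rho},\qquad\kappa=\frac{\pi^2}{k_*^2}\sqrt{\frac{2v''(k_*)}{|v(k_*)|}} .
\]
For soft spheres $\kappa=\sqrt2\,\pi^2R_0^3/t_*^2\approx0.42\,R_0^3$, whatever the height of the potential.

\medskip\noindent
(D) If $T+2y_0v$ attains a negative minimum on two spheres for some $y_0$, then for every small $\gamma$ the potential $\gamma u$ has a first-order transition: the condensate density jumps as $\rho$ increases.

\medskip
These statements concern $H_c$; nothing is claimed here about the untruncated gas. The excitation spectrum at the isolated critical densities, if there are any, is left open.

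\end{document}
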